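\documentclass{amsart}
\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\divisor}{div}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\QQ}{\mathbb Q}

\begin{document}

\title{Lifting Frobenius splittings and deformation of F-regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an F--finite local ring and $x$ a nonzerodivisor such that $R/xR$ is strongly F--regular. Singh proved that $R$ is strongly F--regular if its anti--canonical cover is Noetherian and every graded piece of the cover is $S_3$. We remove the Noetherian hypothesis and require $S_3$ of just one piece, of degree above a bound depending only on $R/xR$. No uniform bound exists. We also show, whenever $R/xR$ is normal, that F--purity, strong F--regularity and lower bounds on the F--signature pass from $R/xR$ to every $\QQ$--Gorenstein localization of $R$.
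\end{abstract}

\maketitle

\section{Introduction}

The local rings in this paper, other than valuation rings, are Noetherian and F--finite of prime characteristic $p$. Such a ring is {\it F--pure}\/ if its Frobenius map splits. The {\it strongly F--regular}\/ rings of Hochster and Huneke \cite{HH1} are those with an abundance of splittings, and the {\it F--signature}\/ $s(R)$ measures this abundance. Let $(R,m,K)$ be local, let $x\in m$ be a nonzerodivisor, and put $A=R/xR$. We ask how much of the splitting behavior of $A$ is inherited by $R$.

\medskip

Suppose that $A$ is strongly F--regular. Singh \cite[Theorem 5.1]{Si1} proved that $R$ is strongly F--regular provided that the anti--canonical cover $\bigoplus_{n\ge0}\omega_R^{(-n)}$ is Noetherian and that $\omega_R^{(-n)}$ satisfies Serre's condition $S_3$ for every $n\ge0$. He then showed in \cite{Si2} that some hypothesis is needed. We prove in Theorem \ref{T:one} that the cover need not be Noetherian, and that it suffices to have $S_3$ at the primes containing $x$ for a {\it single}\/ $n\ge n_0$. The bound $n_0$ is explicit and depends only on $A$. If the condition holds for infinitely many $n$, we obtain $s(R)\ge s(A)$. Theorem \ref{T:defect} gives a lower bound for $s(R)$ which remains useful when $S_3$ fails for all large $n$. It also shows that the one exponent $n=p-1$ is enough when $R_x$ is $\QQ$--Gorenstein, which is automatic in dimension three.

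\medskip

The other known positive results assume a $\QQ$--Gorenstein property. When $R$ itself is $\QQ$--Gorenstein, F--regularity deforms by Aberbach, Katzman and MacCrimmon \cite{AKM}, F--purity deforms by Polstra and Simpson \cite{PS}, and $s(R)\ge s(A)$ by Taylor \cite{Ta}. Sato and Takagi \cite[Theorem B]{ST}, following ideas of Esnault and Viehweg \cite{EV}, allow an arbitrary total space. They show that strong F--regularity passes from a special fiber to the generic fiber when both fibers are $\QQ$--Gorenstein. In Theorem \ref{T:qgor} we assume neither $R$ nor $A$ to be $\QQ$--Gorenstein. If $A$ is F--pure, $S_2$, and Gorenstein in codimension one, we prove that the normalized splitting numbers satisfy
$$
s_e(R_P)\ \ge\ s_e(A)\qquad\text{for all } e\ge1
$$
at every prime $P$ for which $R_P$ is $\QQ$--Gorenstein. The prime need not contain $x$, and the index of $R_P$ may be divisible by $p$. This contains the four statements just quoted, for F--finite rings; we do not treat the versions for pairs found in \cite{ST,Ta}. To our knowledge, the conclusions for F--purity and for the F--signature were previously available only for a $\QQ$--Gorenstein total space.

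\medskip

One would like to go further in two ways: to make $n_0$ independent of $A$, and to replace the $\QQ$--Gorenstein hypothesis at $P$ by the $S_3$ condition at $P$. Section \ref{S:no} shows that both are impossible. Our criteria for the strong F--regularity of $R$ are sufficient conditions, and we do not have one that is also necessary. In Section \ref{S:two} we specialize to fibers of dimension two and prove, in equal characteristic $p$, the conjecture of Liedtke, Martin and Matsumoto on the length of the group scheme of a deformed quotient singularity.

\section{Frobenius splittings and powers of the canonical module}

We write $q=p^e$. An additive map $\psi$ of modules over a ring $S$ is {\it $p^{-e}$--linear}\/ if $\psi(r^qb)=r\psi(b)$ for $r\in S$. Thus a $p^{-e}$--linear map $M\to N$ is a linear map $F^e_*M\to N$.

\begin{defn}
Let $S$ be a reduced F--finite ring. An element $c$ {\it splits at level $q$}\/ if some $p^{-e}$--linear map $S\to S$ sends $c$ to $1$; it then splits at all higher levels. The ring is {\it F--pure}\/ if $1$ splits, and {\it strongly F--regular}\/ if every nonzerodivisor splits at some level.

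If $S$ is local with residue field $k$, let $a_e(S)$ be the largest rank of a free quotient of $F^e_*S$. This is the rank of the evaluation pairing of $\Hom_S(F^e_*S,S)\otimes k$ with $F^e_*S\otimes k$. Put
$$
s_e(S)=\frac{a_e(S)}{q^{\dim S}[k:k^q]}.
$$
\end{defn}

\begin{thm}\label{T:list}
Let $S$ be a reduced F--finite ring.
\begin{enumerate}
\item $S$ is excellent and has a dualizing complex. If $S$ is local and equidimensional, then $q^{\dim S_P}[k(P):k(P)^q]$ does not depend on the prime $P$.
\item For $S$ local, the limit $s(S)=\lim s_e(S)$ exists, and is positive if and only if $S$ is strongly F--regular. It is unchanged by a flat local extension with regular closed fiber.
\item Strong F--regularity is a local property, passes to direct summands, and implies that $S$ is normal and Cohen--Macaulay. If a nonzerodivisor $c$ splits and $S_c$ is strongly F--regular, then $S$ is strongly F--regular.
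\item Strongly F--regular rings are F--rational. F--rationality deforms and localizes. An F--rational local ring of dimension two has a torsion divisor class group.
\end{enumerate}
\end{thm}

\begin{proof}
For (1) see \cite{Ku,Ga}, for (2) see \cite{Tu,AL,Ya}, and for (3) see \cite[Theorems 3.1 and 3.3]{HH1}. Part (4) combines \cite[Theorem 4.2]{HH2}, \cite{Sm} and \cite[Proposition 17.1]{Li}.
\end{proof}

The following notation is in force for the rest of the paper.

\begin{setup}\label{setup}
$(R,m,K)$ is an F--finite local ring, $x\in m$ is a nonzerodivisor, and $A=R/xR$ is F--pure, $S_2$, and Gorenstein in codimension one.
\end{setup}

These conditions hold if $A$ is strongly F--regular, and they persist on localizing at a prime containing $x$. They imply that $R$ is reduced, equidimensional and $S_2$; see \cite[5.12.2]{EGA}. Let $U$ be the Gorenstein locus of $\Spec R$, so that $U_0=U\cap V(x)$ is the Gorenstein locus of $\Spec A$. Primes of height at most two that contain $x$ lie in $U_0$. Taking a minimal prime of $Q+xR$, we see that
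\begin{equation}\label{E:spec}
\text{every prime $Q$ of height at most one is contained in a prime of $U_0$.}
\end{equation}
So the complements of $U$ and $U_0$ have codimension at least two in $\Spec R$ and $\Spec A$ respectively. For $n\in\mathbb Z$ put
$$
\omega_R^{(n)}=H^0(U,\omega_U^{\otimes n}),\qquad \omega_A^{(n)}=H^0(U_0,\omega_{U_0}^{\otimes n}).
$$
These are finitely generated $S_2$ modules over $R$ and $A$, and in the normal case they are the usual symbolic powers. We call $R_P$ {\it $\QQ$--Gorenstein}\/ if $\omega_R^{(N)}$ is free at $P$ for some $N\ge1$.

Form the $\mathbb Z$--graded rings $\cR=\bigoplus_n\omega_R^{(n)}$ and $\cA=\bigoplus_n\omega_A^{(n)}$, which need not be Noetherian. Adjunction gives a graded ring homomorphism $\cR\to\cA$, $b\mapsto\bar b$, with kernel $x\cR$. Its image $\cL$ is the ring of {\it liftable}\/ elements, and contains $A$. Define $C_n$ by the exact sequence
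$$
0\to\omega_R^{(n)}/x\omega_R^{(n)}\to\omega_A^{(n)}\to C_n\to0 .
$$
The module $C_n$ is finitely generated, commutes with localization, and vanishes on $U_0$.

\medskip

Twisting the trace map $F_*\omega_U\to\omega_U$ by powers of $\omega_U$ gives an additive map $\Tr:\cR\to\cR$. Its iterate $\Tr^e$ takes degree $1+q(n-1)$ to degree $n$, and $\Tr^e(a^qb)=a\Tr^e(b)$ for $a,b\in\cR$. Let $\kappa:\cA\to\cA$ be the corresponding map for $A$. By duality for the Frobenius map, the $p^{-e}$--linear maps $A\to A$ are exactly the maps $a\mapsto\kappa^e(\sigma a)$ with $\sigma\in\omega_A^{(1-q)}$. Compatibility of the trace with adjunction (see \cite[Section 7]{Sc}) reads
\begin{equation}\label{E:adj}
\overline{\Tr^e(x^{q-1}b)}=\kappa^e(\bar b)\qquad (b\in\cR).
\end{equation}
In particular $\kappa(\cL)\subseteq\cL$. We call $\phi\in\omega_A^{(1-q)}$ a {\it splitting}\/ if $\kappa^e(\phi)=1$. For a splitting $\phi$, induction on $f$ gives
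\begin{equation}\label{E:iter}
\kappa^{ef}(\phi^{E}\tau^{q^f})=\tau\qquad\text{for $\tau\in\cA$, where } E=\frac{q^f-1}{q-1}.
\end{equation}

We say that $\omega_R^{(n)}$ is {\it $S_3$ along $x$}\/ if its depth at $Q$ is at least $\min\{3,\height Q\}$ for each prime $Q$ containing $x$.

\begin{lem}\label{L:depth}
\begin{enumerate}
\item $\omega_R^{(n)}$ is $S_3$ along $x$ if and only if $C_n=0$.
\item Let $\dim R\ge3$. Then $H^2_m(\omega_R^{(n)})$ has finite length. If $C_n$ has finite length and the map $H^2_m(\omega_R^{(n)})\to H^2_m(\omega_A^{(n)})$ is zero, then $C_n=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $M=\omega_R^{(n)}$. The condition in (1) says that $M/xM$ is an $S_2$ module over $A$. Since $M/xM$ agrees with $\omega_A^{(n)}$ on $U_0$, this holds exactly when the two are equal.

In (2), finite length follows from local duality, as $M$ is $S_2$ and $R$ is equidimensional. If $C_n$ has finite length, then $H^2_m(M/xM)\cong H^2_m(\omega_A^{(n)})$, so the kernel of the given map is $xH^2_m(M)$. If the map is zero, Nakayama's lemma gives $H^2_m(M)=0$. As $H^1_m(M)=0$, we get $H^1_m(M/xM)=0$. But $C_n$ embeds in this module.
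\end{proof}

\section{F--regularity does not deform under weaker hypotheses}\label{S:no}

We use Demazure's graded rings $R(X,D)=\bigoplus_{j\ge0}H^0(X,[jD])T^j$, where $D$ is an ample $\QQ$--divisor. If $D$ has fractional part $D'$ in the sense of \cite{Wa}, then
\begin{equation}\label{E:wat}
[\omega^{(i)}]_j=H^0(X,[i(K_X+D')+jD]),\quad
[H^2_m(\omega^{(i)})]_j=H^1(X,[i(K_X+D')+jD]);
\end{equation}
see \cite{Wa} and \cite[Section 3]{Si1}. Both examples come from the classical specialization of nine points on a plane cubic to nine points on a line.

\medskip

Let $K$ be algebraically closed of characteristic $p$. The curve
$$
XYZ+t(X^3+Y^3+Z^3)=0
$$
in $\mathbb P^2$ over $K[[t]]$ has smooth generic fiber. Choose nine distinct points of its special fiber with $X=0$ and $YZ\ne0$. By Hensel's lemma they lift to sections of the curve. Let $\cV$ be the blowup of $\mathbb P^2$ along these sections, with exceptional divisors $E_i$ and line class $h$, and let $B\sim-K_{\cV}$ be the strict transform of the curve. Write $V_0$ and $V_\eta$ for the two fibers of $\cV$, and use the same subscripts for restrictions of divisors.

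We have $B_0=\ell_1+\ell_2+\ell_3$, where $\ell_1\sim h-\sum E_i$ and $\ell_2\sim\ell_3\sim h$. By Nakai's criterion, $\alpha\ell_1+\beta h$ is ample when $\beta>8\alpha>0$. Put $L=16h-\sum E_i$. Then $L_0\sim\ell_1+15h$ and $L_0+B_0\sim2\ell_1+17h$ are ample, so $L$ and $L+B$ are ample over $K[[t]]$. On the other fiber $B_\eta$ is an irreducible curve with $B_\eta^2=0$. It is therefore nef, and
\begin{equation}\label{E:notbig}
H^0(V_\eta,\,iB_\eta-D)=0\quad\text{for every $i\in\mathbb Z$ and every ample $D$.}
\end{equation}

The divisor $K_{V_0}+B_0$ is the pullback of $K_{\mathbb P^2}+\{XYZ=0\}$. So for each $q$ the standard splitting of $\mathbb P^2$ is a $p^{-e}$--linear map $\theta$ of $K(V_0)$ such that
\begin{equation}\label{E:theta}
\theta(1)=1,\qquad \theta\bigl(\cO(qD+(q-1)B_0)\bigr)\subseteq\cO(D)
\end{equation}
for every integral divisor $D$ on $V_0$. In particular $V_0$ is a Frobenius split surface, so $H^1$ vanishes for ample and anti--ample line bundles \cite{MR}. Since also $H^1(V_0,\cO)=0$, we have
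\begin{equation}\label{E:van}
H^1(V_0,\,jL_0+iB_0)=0\quad\text{whenever $0\le i\le j$ or $j\le i\le0$.}
\end{equation}

\begin{exmp}\label{X:finite}
For each $a\ge2$ we construct a local domain $R$ of dimension four such that $R/tR$ is strongly F--regular and $\omega_R^{(-n)}$ is Cohen--Macaulay for $0\le n<a$, but $R$ is not strongly F--regular.

Put $H=L+\frac1aB$ and $\Gamma=\bigoplus_{j\ge0}H^0(\cV,[jH])T^j$. Let $R$ be the localization of $\Gamma$ at $(t)+\Gamma_+$. By \eqref{E:van}, $\Gamma/t\Gamma$ is the ring $\bar\Gamma=R(V_0,H_0)$.

We first show that $\bar\Gamma$ is strongly F--regular. There is an element $y=fT\in\bar\Gamma$ with $\divisor f+H_0=D_0$, where $D_0=\ell_1+14\ell_2+\ell_3+\frac1aB_0$. The ring $\bar\Gamma_y=\cO(V_0\setminus B_0)[y^{\pm1}]$ is regular. Take $q\ge16a$. Extend $\theta$ to $K(V_0)[T^{\pm1}]$ by sending $gT^{qj}$ to $\theta(g)T^j$, and killing the degrees not divisible by $q$. If $gT^{qj}\in y^{-1}\bar\Gamma$, then $\divisor g+qjH_0+D_0\ge0$, and
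$$
qjH_0+D_0\le q[jH_0]+q(1-\tfrac1a)B_0+15B_0\le q[jH_0]+(q-1)B_0 .
$$
By \eqref{E:theta}, $\theta(y^{-1}\bar\Gamma)\subseteq\bar\Gamma$. Hence $y$ splits, and Theorem \ref{T:list}(3) applies.

Next let $0\le n<a$. As $K_{V_0}+H_0'\sim-\frac1aB_0$, formulas \eqref{E:wat} and \eqref{E:van} give, for $A=R/tR$,
$$
H^2_m(\omega_A^{(-n)})=\bigoplus_{j\in\mathbb Z}H^1\bigl(V_0,\ jL_0+[(n+j)/a]B_0\bigr)=0 .
$$
So $\omega_A^{(-n)}$ has depth three. Let $W\subseteq V_0$ be an affine open set on which $L_0$ is trivial and $B_0$ has an equation $b$. Over $W$, the punctured spectrum of $\bar\Gamma$ is the spectrum of the hypersurface ring $\cO(W)[T,z^{\pm1}]/(T^a-bz)$. Thus $C_{-n}$ has finite length, and it vanishes by Lemma \ref{L:depth}(2). Hence $\omega_R^{(-n)}$ is Cohen--Macaulay.

Finally, $R$ localizes to the local ring at the vertex of $R(V_\eta,H_\eta)$. If that ring were strongly F--regular, a homogeneous $p^{-e}$--linear map would send a nonzero element of degree $a$ to $1$. This would give a nonzero map $F^e_*\cO(aH_\eta)\to\cO$ on $V_\eta$. By duality it would give a nonzero section of $(q-1)B_\eta-aH_\eta$, contrary to \eqref{E:notbig}.
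\end{exmp}

\begin{exmp}\label{X:generic}
We construct $R$ such that $R/tR$ is strongly F--regular and $\omega_R^{(-n)}$ is $S_3$ on $\Spec R_t$ for every $n\ge0$, but $R_t$ is not strongly F--regular.

Each of the nine points has uncountably many lifts, so we may assume that the degree zero line bundle $\cO_{B_\eta}(B_\eta)$ is not torsion. Let $R$ be the section ring of $L\boxtimes L$ on $\cV\times_{K[[t]]}\cV$, localized as before. The argument above, with the term $\frac1aB$ omitted, gives an element $y\in R(V_0,L_0)$ that splits and has regular localization. The element $y\otimes y$ of the tensor square over $K$ has the same properties. So the tensor square is strongly F--regular, and so is its direct summand, the Segre square. By \eqref{E:van}, $R/tR$ is a localization of this Segre square.

The only singular point of $\Spec R_t$ is the vertex $P$ of the generic fiber. Let $n\ge0$ and $D=nB_\eta+jL_\eta$. If $j<0$, then $H^0(V_\eta,D)=0$ by \eqref{E:notbig}. If $j\ge0$, then $H^1(V_\eta,D)=0$. Indeed, for $n=0$ this follows from \eqref{E:van} by semicontinuity. For $n\ge1$ it follows by induction, because $\cO_{B_\eta}(D)$ is a nontrivial line bundle of nonnegative degree on a curve of genus one. By the K\"unneth formula, $H^1(D\boxtimes D)=0$ in either case. So $\omega_R^{(-n)}$ has depth at least three at $P$, by \eqref{E:wat}.

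If $R_P$ were strongly F--regular, then $D\boxtimes D$ would have a nonzero section for some $D=(q-1)B_\eta-L_\eta$, as in Example \ref{X:finite}. This contradicts \eqref{E:notbig}.
\end{exmp}

\section{Lifting canonical and anti--canonical sections}

We begin with a depth statement that is essentially known. The proof of (1) is the argument of Polstra and Simpson \cite{PS}. For (2), compare \cite{PaS,PST}.

\begin{prop}\label{P:depth}
\begin{enumerate}
\item If $C_{pn}=0$, then $C_n=0$.
\item If $R$ is $\QQ$--Gorenstein, then $C_n=0$ for all $n\in\mathbb Z$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose $C_n\ne0$, and localize at a minimal prime of its support. Then $C_n$ has finite length and $\dim R\ge3$. Consider the maps
$$
H^2_m(\omega_R^{(n)})\longrightarrow H^2_m(\omega_A^{(n)})\stackrel{F}{\longrightarrow}H^2_m(\omega_A^{(pn)}).
$$
Their composite factors through $H^2_m(\omega_R^{(pn)})$, which is zero by Lemma \ref{L:depth}(1). The second map is injective, since $\tau\mapsto\tau^p$ has the left inverse $\kappa(\phi\,\cdot\,)$ for a splitting $\phi\in\omega_A^{(1-p)}$. So the first map is zero, and Lemma \ref{L:depth}(2) gives a contradiction.

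(2) It suffices to show that $H^2_m(\omega_R^{(n)})=0$ when $\dim R\ge3$, and to apply this at each prime of height at least three containing $x$. Let $\omega_R^{(N)}\cong R$, and let $N'$ be the part of $N$ prime to $p$. We have $C_j=0$ when $N$ divides $j$, and hence by (1) when $N'$ divides $j$. So for $q\equiv1\bmod N'$, a splitting in $\omega_A^{(1-q)}$ lifts to some $h\in\omega_R^{(1-q)}$. By \eqref{E:adj}, $\Tr^e(x^{q-1}h)$ is a unit. Since $\Tr^e(hx^{q-1}b^q)=b\Tr^e(x^{q-1}h)$, the map
$$
x^{q-1}F^e:\ H^2_m(\omega_R^{(n)})\to H^2_m(\omega_R^{(qn)})
$$
is injective. The targets have finite length and fall into finitely many isomorphism classes. So $x^{q-1}$ kills them for large $q$, and $H^2_m(\omega_R^{(n)})=0$.
\end{proof}

Lifting a section by writing it as the trace of a liftable one is a familiar technique, due to Schwede. We use it in the following form.

\begin{lem}\label{L:lift}
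Let $g\in A$ be such that every $C_n$ is killed by some power of $g$.
\begin{enumerate}
\item Let $y,z\in\cA$ be homogeneous, and suppose that $z^r\in g\cL$ for some $r\ge1$. Then $yz^E\in\cL$ for all $E\gg0$.
\item Let $\phi\in\omega_A^{(1-q)}$ be a splitting and let $\tau\in\cA$ be homogeneous. If some positive power of $\phi\tau^{q-1}$ lies in $g\cL$, then $\tau\in\cL$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $E=rk+i$ with $0\le i<r$. Then $yz^E\in g^kyz^i\cL$. For large $k$, the finitely many elements $g^kyz^i$ lie in $\cL$.

(2) For $E=(q^f-1)/(q-1)$ we have $\phi^E\tau^{q^f}=\tau(\phi\tau^{q-1})^E$. By (1) this lies in $\cL$ for large $f$. Now use \eqref{E:iter} and $\kappa(\cL)\subseteq\cL$.
\end{proof}

A $p^{-e}$--linear map of $A$ need not lift to $R$. The next result says that it always lifts if one allows poles along a pluricanonical divisor of $R$.

\begin{prop}\label{P:poles}
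Let $N\ge1$, $u\in\omega_R^{(N)}$ and $\sigma\in\omega_A^{(1-q)}$. Then $\sigma\bar u^{\,q}\in\cL$.
\end{prop}

\begin{proof}
Choose a splitting $\phi\in\omega_A^{(1-q)}$. The elements
$$
g=\phi^N\bar u^{\,q-1},\qquad g'=\sigma^N\bar u^{\,q-1}
$$
have degree zero, so they lie in $A$.

We claim that every $C_n$ is supported in $V(g)$. To see this, localize at a prime of $A$ not containing $g$. Then $\bar u$ vanishes nowhere on $U_0$. If $u$ vanished at some point of $U$, it would vanish at a prime of height at most one, and therefore at a point of $U_0$ by \eqref{E:spec}. So $u$ trivializes $\omega_U^{\otimes N}$, and the localized ring is $\QQ$--Gorenstein. Proposition \ref{P:depth}(2) proves the claim.

For $\tau=\sigma\bar u^{\,q}$ we have
$$
(\phi\tau^{q-1})^N=g\,(g')^{q-1}\,\bar u^{\,(N-1)q(q-1)}\in g\cL .
$$
Hence $\tau\in\cL$ by Lemma \ref{L:lift}(2).
\end{proof}

\section{Deformation}

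We now turn liftable sections into free summands. The pole will be chosen by means of a valuation. The powers of $x$ supply an extra factor of $q$, as they do in \cite{Ta}.

\begin{lem}\label{L:count}
Let $P$ be a prime of $R$, and let $N\ge0$ be such that $M=\omega_R^{(N)}$ is free at $P$. Suppose that $\sigma_1,\dots,\sigma_a\in\omega_A^{(1-q)}$ and $f_1,\dots,f_a\in R$ are such that the matrix $(\kappa^e(\sigma_i\bar f_j))$ is invertible over $A$. If $\sigma_i\bar u^{\,q}\in\cL$ for all $i$ and all $u\in M$, then $a_e(R_P)\ge qa$.
\end{lem}

\begin{proof}
Choose a valuation ring $W$ of $k(P)$ dominating $R/P$. The image of $M$ in the one-dimensional space $M\otimes k(P)$ spans a finitely generated $W$--module. That module is generated by the image of a single element $u\in M$. Thus $M_P=R_Pu$, and for each $v\in M$ the residue of $v/u$ in $k(P)$ belongs to $W$.

Lift $\sigma_i\bar u^{\,q}$ to $h_i\in\omega_R^{(1-q+qN)}$, and lift $\kappa^e(\sigma_i\bar f_j)$ to $r_{ij}\in R$. For $0\le k<q$, define $p^{-e}$--linear maps
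$$
\psi_{ik}:R\to M,\qquad\psi_{ik}(r)=\Tr^e(x^{q-1-k}h_ir).
$$
Evaluate these at the elements $x^lf_j$ with $0\le l<q$. If $l>k$, then $\psi_{ik}(x^lf_j)\in xM$. If $l=k$, then $\psi_{ik}(x^lf_j)\in r_{ij}u+xM$ by \eqref{E:adj}.

Consider the square matrix $(\psi_{ik}(x^lf_j)/u)$ of size $qa$ over $R_P$. Modulo $P$ its entries lie in $W$. The maximal ideal of $W$ contains the image of $x$. Modulo that ideal the matrix is therefore block triangular, and each diagonal block is the invertible matrix $(r_{ij})$. So the determinant is nonzero in $k(P)$, and the maps $\psi_{ik}/u$ define a surjection $F^e_*R_P\to R_P^{qa}$.
\end{proof}

\begin{thm}\label{T:qgor}
Let $(R,m,K)$ be an F--finite local ring and $x\in m$ a nonzerodivisor such that $A=R/xR$ is F--pure, $S_2$, and Gorenstein in codimension one. If $P$ is any prime such that $R_P$ is $\QQ$--Gorenstein, then
$$
s_e(R_P)\ge s_e(A)\quad\text{for all }e\ge1 .
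$$
In particular $R_P$ is F--pure, $s(R_P)\ge s(A)$, and $R_P$ is strongly F--regular if $A$ is.
\end{thm}

\begin{proof}
Put $a=a_e(A)$. There are $\sigma_i$ and $f_j$, for $1\le i,j\le a$, with $\kappa^e(\sigma_i\bar f_j)=\delta_{ij}$. Choose $N\ge1$ with $\omega_R^{(N)}$ free at $P$. By Proposition \ref{P:poles}, Lemma \ref{L:count} applies and gives $a_e(R_P)\ge q\,a_e(A)$. By Theorem \ref{T:list}(1),
$$
q^{\dim R_P}[k(P):k(P)^q]=q\cdot q^{\dim A}[K:K^q],
$$
so this is the stated inequality. The remaining assertions follow from Theorem \ref{T:list}(2).
\end{proof}

The hypothesis that $A$ be Gorenstein in codimension one cannot be dropped. The rings of \cite[Example 3.6]{Si1} are F--rational of dimension two, hence $\QQ$--Gorenstein. They are not F--pure, although each has an F--pure hypersurface section.

\medskip

We turn to the ring $R$ itself. If $A$ is strongly F--regular, choose nonzero elements $w\in\omega_A^{(-1)}$ and $w'\in\omega_A^{(1)}$, and put $c=ww'\in A$. Let $q_A>2$ be a power of $p$ such that $c^2$ splits at level $q_A$. These choices involve only $A$.

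\begin{thm}\label{T:one}
Let $(R,m,K)$ be an F--finite local ring and $x\in m$ a nonzerodivisor such that $A=R/xR$ is strongly F--regular.
\begin{enumerate}
\item If $\omega_R^{(-n)}$ is $S_3$ along $x$ for a single $n\ge q_A^2$, then $R$ is strongly F--regular.
\item If this holds for a single $n\ge(i+1)^2q_A^2$, where $i\ge0$, then $\omega_R^{(-i)}$ is $S_3$ along $x$.
\item If it holds for infinitely many $n>0$, then it holds for all $n\ge0$. In that case $s_e(R)\ge s_e(A)$ for all $e$, and $s(R)\ge s(A)$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $q=q_A=p^e$. The module $\omega_A$ is free over the Cohen--Macaulay ring $A_c$, so $A_c$ is Gorenstein. Hence every $C_j$ is killed by a power of $c$. Since $c^2=cww'$ splits at level $q$, there is a splitting of the form $\phi=cw\phi'$ with $\phi'\in\omega_A^{(2-q)}$.

Suppose that $C_{-n}=0$ for some $n\ge(i+1)^2q^2$, and let $\tau\in\omega_A^{(-i)}$. The element $y=\phi'\tau^{q-1}$ has degree $-b$, where $b=(i+1)(q-1)-1\ge1$. As $n\ge b^2$, we may write $n=\alpha b+\beta$ with $0\le\beta<b\le\alpha$. Both $y^\alpha w^\beta$ and $w^n$ have degree $-n$, so both are liftable. Therefore
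\begin{equation}\label{E:power}
(\phi\tau^{q-1})^{\alpha n}=c^{\alpha n}\,(y^\alpha w^\beta)^n\,(w^n)^{\alpha-\beta}\in c\cL .
\end{equation}
By Lemma \ref{L:lift}(2), $\tau\in\cL$. This proves (2).

For (1), take $i=0$ and $\tau=1$ in \eqref{E:power}, so that a power of $\phi$ lies in $c\cL$. The ring $R$ is a domain because $A$ is. Let $d\in R$ be nonzero, and write $d=x^kd'$ with $d'\notin xR$. Choose $q'=p^{e'}$ and $\sigma\in\omega_A^{(1-q')}$ with $\kappa^{e'}(\sigma\bar d')=1$. Put $E=(q^f-1)/(q-1)$ and $Q=q'q^f$. By Lemma \ref{L:lift}(1), for large $f$ the element $\sigma\phi^{Eq'}$ lifts to some $h\in\omega_R^{(1-Q)}$. We may also assume $Q>k$. By \eqref{E:adj} and \eqref{E:iter}, the image of $\Tr^{ef+e'}(x^{Q-1-k}hd)$ in $A$ is
$$
\kappa^{ef+e'}(\sigma\bar d'\phi^{Eq'})=\kappa^{ef}(\phi^E)=1 .
$$
So a map $R\to R$ sends $d$ to a unit, and $d$ splits. This proves (1).

The first assertion of (3) follows from (2). Then every element of $\cA$ of negative degree is liftable, and Lemma \ref{L:count} with $N=0$ and $P=m$ gives the inequalities.
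\end{proof}

By Example \ref{X:finite}, the bound in (1) cannot be made independent of $A$, even with $p$ and $\dim R=4$ fixed. It also shows that no prescribed finite set of exponents can replace the infinite set in (3). In the next result, $\mu$ denotes the minimal number of generators of an $A$--module.

\begin{thm}\label{T:defect}
Let $R$, $x$ and $A$ be as in Setup \ref{setup}.
\begin{enumerate}
\item For every $e\ge1$ we have $a_e(R)\ge q\bigl(a_e(A)-\mu(F^e_*C_{1-q})\bigr)$. In particular, if $A$ is Gorenstein on its punctured spectrum, then
$$
s(R)\ \ge\ s(A)-\liminf_{e\to\infty}\frac{\ell(C_{1-q})}{q^{\dim A}} .
$$
\item If $\omega_R^{(1-p)}$ is $S_3$ along $x$, then $R$ is F--pure. If in addition $A$ is strongly F--regular and $R_P$ is $\QQ$--Gorenstein for all primes $P$ not containing $x$, then $R$ is strongly F--regular.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Identify $\Hom_A(F^e_*A,A)$ with $F^e_*\omega_A^{(1-q)}$. After tensoring with $K$, the liftable elements span a subspace of codimension $\mu(F^e_*C_{1-q})$. On this subspace the evaluation pairing has rank at least $a_e(A)-\mu(F^e_*C_{1-q})$. Apply Lemma \ref{L:count} with $N=0$ and $P=m$. For the second inequality, note that $C_{1-q}$ has finite length and that $\mu(F^e_*C_{1-q})\le[K:K^q]\,\ell(C_{1-q})$.

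(2) A splitting in $\omega_A^{(1-p)}$ lifts to some $h$, and $\Tr(x^{p-1}h)$ is a unit. So $x$ splits, and $R$ is F--pure. Under the further hypotheses, $R_x$ is strongly F--regular by Theorem \ref{T:qgor}. Theorem \ref{T:list}(3) completes the proof.
\end{proof}

\section{Two dimensional fibers}\label{S:two}

When $\dim A=2$, the $\QQ$--Gorenstein hypotheses above hold automatically.

\begin{thm}\label{T:three}
Let $R$ be an F--finite local ring of dimension three and $x\in m$ a nonzerodivisor such that $A=R/xR$ is strongly F--regular. Then $s(R_P)\ge s(A)$ for every prime $P\ne m$. If the single module $\omega_R^{(1-p)}$ is Cohen--Macaulay, then $R$ is strongly F--regular.
\end{thm}

\begin{proof}
By Theorem \ref{T:list}(4), $R$ is F--rational, and $R_P$ is $\QQ$--Gorenstein for $P\ne m$. Apply Theorems \ref{T:qgor} and \ref{T:defect}(2).
\end{proof}

An isolated quotient singularity by a finite linearly reductive group scheme $G$, acting freely away from the origin, is strongly F--regular with F--signature $1/|G|$; see \cite[Proposition 1.1]{LMM}. Liedtke, Martin and Matsumoto conjectured that such singularities deform to singularities of the same kind, and that the length $|G|$ cannot increase under deformation \cite[Conjecture 12.1(1),(2)]{LMM}. The first part is a theorem of Sato and Takagi \cite{ST}. The second is proved in \cite{LMM} in dimension at least three, for Gorenstein special fibers, and in some further cases. We obtain it for all surface singularities over a base of characteristic $p$. Our method says nothing about mixed characteristic.

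\begin{thm}
Let $K$ be algebraically closed of characteristic $p$, and let $\mathcal X$ be flat and of finite type over $K[[t]]$, with fibers of dimension two. Let $z$ be a closed point of the geometric generic fiber that specializes to a point $z_0$ of the special fiber. If the fibers have linearly reductive quotient singularities at $z$ and $z_0$, with group schemes $G$ and $G_0$, then $|G|\le|G_0|$.
\end{thm}

\begin{proof}
Every finite extension of $K((t))$ is again a field of Laurent series over $K$. After such a base change, which leaves the special fiber unchanged, we may assume that $z$ is rational over $K((t))$. Let $R=\cO_{\mathcal X,z_0}$, and let $P$ be the prime corresponding to $z$. The completed local ring of the geometric generic fiber at $z$ is a flat local extension of $R_P$ whose closed fiber is a field. By Theorems \ref{T:list}(2) and \ref{T:three},
$$
1/|G|=s(R_P)\ge s(R/tR)=1/|G_0|.\qedhere
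$$
\end{proof}

We end with a family to which Theorem \ref{T:defect}(1) applies although $S_3$ fails for all large $n$.

\begin{exmp}
Let $K$ be algebraically closed, and let $Y$ be the blowup of $\mathbb P^2$ at a point, with exceptional curve $E_1$. Let $R_1$ be the local ring at the vertex of $R(Y,2h-E_1)$. Let $x$ be the linear form defining the strict transform $Z$ of a smooth conic through the point. Then $A=R_1/xR_1$ is the cone over the twisted cubic, and $s(A)=1/3$.

The component of $C_{-n}$ in degree $-j$ is the cokernel of the restriction map
$$
H^0\bigl(Y,(3n-2j)h-(n-j)E_1\bigr)\to H^0\bigl(Z,\cO_{\mathbb P^1}(5n-3j)\bigr).
$$
For $j\le n$ this map is onto, because $(3n-2j-2)h-(n-j-1)E_1$ is either nef or equal to $(n-2)h+E_1$, and so has no $H^1$. For $n<j\le3n/2$ the source consists of the plane forms of degree $3n-2j$, and the cokernel has dimension $j-n$. For $3n/2<j\le5n/3$ the source is zero, and the cokernel has dimension $5n-3j+1$. Summing gives $\ell(C_{-n})=n^2/6+O(n)$.

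Now put $R_k=R_1[t]/(t^k-x)$. This ring is finite and free over $R_1$, and $\omega_{R_k}^{(n)}\cong\omega_{R_1}^{(n)}\otimes R_k$. So the modules $C_n$ for $(R_k,t)$ are those for $(R_1,x)$. Hence $\omega_{R_k}^{(-n)}$ fails to be $S_3$ for all large $n$, while Theorem \ref{T:defect}(1) gives $s(R_k)\ge1/3-1/6=1/6$ for every $k\ge1$.
\end{exmp}

\end{document}
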